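# On isolated two dimensional fibers of contractions of 4-folds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\varphi:X\to Z$ be a birational contraction of a smooth complex 4-fold with $-K_X$ relatively ample. Andreatta and Wiśniewski described $\varphi$ around an isolated two dimensional fiber. We give a short proof of their theorem. We work with the scheme theoretic fiber throughout and compute its self-intersection in two ways. The comparison shows that the fiber is a plane or a quadric and bounds the second Chern class of its conormal bundle. Reducedness of the fiber and the geometry of $\varphi$ follow. Kawamata's description of small contractions of 4-folds is obtained as one of the cases.

## Introduction.

A birational contraction $\varphi:X\to Z$ of a smooth variety is called *good* when $-K_X$ is ample over $Z$. If the fibers have dimension at most one, such a map is the blow-up of a smooth subvariety of codimension two; this goes back to T. Ando [An]. In dimension 4 a single fiber may jump to dimension two. Y. Kawamata [Ka] treated the case where $\varphi$ is small, and M. Andreatta and J. A. Wiśniewski [A-W2] gave the complete description.

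The proof in [A-W2], surveyed in [A-W3], starts from the reduced fiber. Its possible components are listed by Fujita's theory, and the list is shortened case by case by deforming rational curves. One must then show that the conormal bundle is spanned. That step uses crepant contractions of 3-folds and theorems of Van de Ven and Grauert–Mülich type on planes and quadrics. The same method was recently applied by D. Wu and N. Zhang [W-Z] to contractions of fiber type.

Here we start from the scheme theoretic fiber $F$, whose ideal is spanned by definition. A priori $F$ is neither reduced nor a locally complete intersection. It is Cohen–Macaulay, however, and this suffices to prove
$$1\ \le\ F^2\ \le\ \dim\operatorname{Hom}\big(\omega_F(-2K_X),\mathcal O_F\big).\tag{$*$}$$
For the left inequality we compute $F^2$ by Ext groups and use that $F$ does not move. For the right one we compute $F^2$ by Tor sheaves and use vanishing. The last term of $(*)$ is zero unless $F$ is a plane or a quadric. Thus $(*)$ replaces both the case analysis and the study of splitting types. We use no result of [An], [Ka] or [A-W1]–[A-W3]. In particular, we prove the relative spannedness of $-K_X$.

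Several ideas come from earlier work. The rigidity of the fiber is used in [A-W2, (5.7)] to exclude normal bundles once the fiber is known. It is used in [W-Z, §4], along with the Ext groups of the structure sheaf, for reduced Cohen–Macaulay fibers of known type. The depth argument in (4.1), the blow-up in Section 5 and the examples are adapted from (4.3.2), Section 6 and (3.2) of [A-W2], respectively. Other debts are noted where they occur. To our knowledge $(*)$, and its use to find the fiber, are new.

Section 1 contains the tools, and Section 2 two elementary lemmas on vector bundles. Section 3 constructs examples with singular quadric fibers. In Section 4, which is the core of the paper, we prove $(*)$ and determine the fiber and its conormal bundle. In Section 5 we describe the target. The result is as follows.

**Theorem** (Andreatta–Wiśniewski). *Let $\varphi:X\to Z$ be a good birational contraction of a smooth 4-fold, with exceptional locus $E$. Suppose that the fiber over $z\in Z$ has dimension 2, that all other fibers have smaller dimension, and that every component of $E$ meets the fiber over $z$. Then the scheme theoretic fiber $F$ over $z$ is reduced, and one of the following holds.*

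*(I) $E=F\simeq\mathbf P^2$, $N_{F/X}\simeq\mathcal O(-1)^{\oplus2}$, and the flip of $\varphi$ exists.*

*(II) $E$ is a divisor and $S=\varphi(E)$ is a surface. Away from $z$, both $Z$ and $S$ are smooth and $\varphi$ is the blow-up of $S$. At $z$ there are three possibilities:*

| $F$ | $N^*_{F/X}$ | $Z$ at $z$ | $S$ at $z$ |
|---|---|---|---|
| $\mathbf P^2$ | $(T(-1)\oplus\mathcal O(1))/\mathcal O$ | cone over $\mathbf Q^3$ | smooth |
| $\mathbf P^2$ | $\mathcal O^{\oplus4}/\mathcal O(-1)^{\oplus2}$ | smooth | cone over a twisted cubic |
| quadric | spinor bundle $\mathcal S(1)$ from $\mathbf Q^4$ | smooth | non-normal |

*In the last case one has more precisely:*

| $F$ | $N^*_{F/X}$ | ideal of $S$ |
|---|---|---|
| $\mathbf P^1\times\mathbf P^1$ | $\mathcal O(1,0)\oplus\mathcal O(0,1)$ | $(x_1x_3,x_1x_4,x_2x_3,x_2x_4)$ |
| quadric cone | restricted from $0\to\mathcal O\to\mathcal S(1)\to\mathcal I_{\rm line}(1)\to0$ on $\mathbf Q^3$ | 5 cubics |
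| $\mathbf P^2\cup\mathbf P^2$ | $T(-1)$ on one plane, $\mathcal O\oplus\mathcal O(1)$ on the other | 6 quartics |

*The first ideal describes $S$, in analytic coordinates, for every contraction with that fiber. The other two entries give generators for suitable examples, as they do in [A-W2].*

The sequence for the cone is printed in [A-W2] without the twist, which is forced by $\det N^*_{F/X}=\mathcal O(1)$.

## 0. Notation and assumptions.

Schemes are of finite type over $\mathbf C$, and singularities are described up to analytic isomorphism. A contraction is a projective surjective morphism of normal varieties with connected fibers. The bundle $\mathbf P(\mathcal E)$ parametrizes rank one quotients of $\mathcal E$. A *quadric* is any divisor of degree 2 in $\mathbf P^3$, possibly a double plane, while $\mathbf Q^n$ is the smooth quadric of dimension $n$.

We identify $\mathbf Q^4\subset\mathbf P^5$ with the Grassmannian of 2-dimensional subspaces $\lambda\subset\mathbf C^4$. Its tautological subbundle is the spinor bundle $\mathcal S$, and $\mathcal S^*=\mathcal S(1)$.

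## 1. Good contractions: vanishing and spannedness.

(1.0) Let $\varphi:X\to Z$ be a good birational contraction of a smooth 4-fold. Fix $z\in Z$, with local ring $(R,\mathfrak m)$. We take $Z$ affine and shrink it around $z$ when needed. Accordingly $H^i(\mathcal G)$, for a coherent sheaf $\mathcal G$ on $X$, means the stalk $(R^i\varphi_*\mathcal G)_z$. Put
$$L=-K_X,\qquad \mathcal G(k)=\mathcal G\otimes L^{k},\qquad \mathcal J=\mathfrak m\,\mathcal O_X,\qquad \mathcal O_F=\mathcal O_X/\mathcal J,\qquad N^*=\mathcal J/\mathcal J^2 .$$
We assume that $\dim F$ is 1 or 2. We call $F$ *isolated* if $\dim F=2$ and all other fibers have dimension at most 1. A sheaf is *spanned* if it is a quotient of a free sheaf near $F$. Thus $\mathcal J$, $\mathcal J^2$, $\mathcal J\otimes\mathcal J$ and $N^*$ are spanned.

**Theorem (1.1)** (Kawamata–Viehweg, [K-M-M, 1-2-3]). *Let $f:Y\to Y'$ be projective and birational, with $Y$ smooth. Let $H$ be an $f$-nef $\mathbf Q$-divisor whose fractional part has simple normal crossing support. Then $R^if_*\mathcal O_Y(K_Y+\lceil H\rceil)=0$ for $i>0$.*

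**Lemma (1.2)** (cf. [A-W3, (1.8)]). *Let $k\ge-1$.*

*(a) $H^i(\mathcal O_X(k))=0$ for $i>0$.*

*(b) $H^{\dim F}(\mathcal G(k))=0$ for every spanned $\mathcal G$.*

*(c) $H^i(\mathcal O_F(k))=0$ for $i>0$.*

**Proof.** Part (a) is a case of (1.1). By the theorem on formal functions, $H^i(\mathcal G)=0$ for $i>\dim(F\cap\operatorname{Supp}\mathcal G)$. So $H^{\dim F}$ is right exact, and (b) follows from (a). In (c) only the case $i=1$, $\dim F=2$ remains. There $H^1(\mathcal O_F(k))$ lies between $H^1(\mathcal O_X(k))=0$ and $H^2(\mathcal J(k))=0$. ∎

(1.3) By (1.2.a), $Z$ has rational singularities, so it is Cohen–Macaulay [K-M, 5.10]. Let $e$ be its multiplicity at $z$. Abhyankar's inequality for Cohen–Macaulay local rings [Ab] gives
$$\dim\mathfrak m/\mathfrak m^2\le e+\dim Z-1=e+3.\tag{1.3.1}$$
So $Z$ is smooth at $z$ if $e=1$, and is a hypersurface there if $e=2$. Segre classes are birationally invariant: $\varphi_*s(F,X)=s(z,Z)=e[z]$, see [Fl, 4.2, 4.3]. Hence, if $F$ is a locally complete intersection with normal bundle $N$,
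$$e=\int_Fc(N)^{-1}.\tag{1.3.2}$$

**Proposition (1.4)** (cf. [An]). *If $\dim F=1$, then near $z$ the variety $Z$ is smooth and $\varphi$ is the blow-up of a smooth surface.*

**Proof.** By (1.2.b), $H^0(\mathcal O_X(k))\to H^0(\mathcal O_F(k))$ is onto for $k\ge-1$. In particular $H^0(\mathcal O_F)=\mathbf C$, so $\mathcal O_F$ has no nonzero subsheaf of finite length. By (1.2.c) we have $\chi(\mathcal O_F)=1$ and $0\le\chi(\mathcal O_F(-1))=1-L\cdot F$. Hence $L\cdot F=1$, so $F$ is integral, and $F\simeq\mathbf P^1$. Adjunction gives $\deg N=-1$. By (1.3), $Z$ is smooth at $z$.

Lift a basis $t_0,t_1$ of $H^0(\mathcal O_F(1))$ to $X$. The resulting morphism $X\to Z\times\mathbf P^1$ is a closed embedding on the fiber $F$, hence over a neighbourhood of $z$. Its image is a divisor of degree one over $Z$, with equation $at_0+bt_1=0$, where $a,b\in\mathfrak m$. Smoothness of $X$ along $F$ means that $da$ and $db$ are independent at $z$. So $X$ is the blow-up of the smooth surface $a=b=0$. ∎

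**Corollary (1.4.1).** *Let $F$ be isolated. Then $Z\setminus\{z\}$ is smooth, and over it $\varphi$ is the blow-up of a smooth, possibly empty, surface. If moreover $Z$ is Gorenstein, then $E$ is a divisor, $S=\varphi(E)$ is a surface, $L\simeq\mathcal O_X(-E)$ and $\varphi_*L\simeq\mathcal I_S$.*

**Proof.** The first claim is (1.4) at the other points of $Z$. Let $E'$ be the closure of $E\setminus F$. If $Z$ is Gorenstein we may take $K_Z$ trivial. Then $K_X=E'$, since this holds outside $F$, which has codimension 2. Every curve in $F$ meets $E'$ negatively, so $F\subset E'$ and $E=E'$. ∎

We now pass to two dimensional fibers. A *slice* is a scheme $C=F\cap\{s=0\}$, where $s\in H^0(L)$ vanishes on no two dimensional component of $F$. It has dimension 1.

**Lemma (1.5).** *Let $\dim F=2$ and let $C$ be a slice. Then $H^0(L)\to H^0(\mathcal O_C(1))$ is onto, $H^1(\mathcal O_C)=0$ and $H^0(\mathcal O_C)=\mathbf C$. In particular $\mathcal O_C$ has no nonzero subsheaf of finite length.*

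**Proof.** Let $X'=\{s=0\}$ and $k\ge0$. By (1.2.a), $H^0(\mathcal O_X(k))\to H^0(\mathcal O_{X'}(k))$ is onto and $H^1(\mathcal O_{X'}(k))=0$. On $X'$ the functor $H^1$ is right exact, so it also kills $\mathcal O_C(k)$ and $\mathcal J\mathcal O_{X'}(k)$. Therefore $H^0(\mathcal O_X(k))\to H^0(\mathcal O_C(k))$ is onto. Take $k=0$ and $k=1$. ∎

The next result is a case of [A-W1, (5.1)], which extends an argument of [Ka]. We use the same Kawamata–Shokurov method, but only at the generic point of a surface.

**Proposition (1.6).** *If $\dim F=2$, then $L$ is spanned.*

**Proof.** *Step 1: a slice exists.* Let $W$ be a two dimensional component of $F$, with its reduced structure. It suffices to find a section of $L$ which is nonzero on $W$, since we may then take a general linear combination.

Since $\varphi$ is birational and $Z$ is affine, there is a divisor $A_0\in|K_X|$. Let $\mu:Y\to X$ be a log resolution of $\mathcal J$ and $A_0$, obtained by blow-ups. Write $\mathcal J\mathcal O_Y=\mathcal O_Y(-D)$ and $K_{Y/X}=\sum k_PP$. Then $-D$ is nef over $Z$. Adding a small effective exceptional $\mathbf Q$-divisor to $\mu^*A_0$, we get an effective $A$ with $-A$ ample over $Z$.

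Let $\Delta$ be an effective $\mathbf Q$-divisor supported on $D+A$, with $-\Delta$ ample over $Z$. Consider the ideal $\mathcal I(\Delta)=\mu_*\mathcal O_Y(K_{Y/X}-\lfloor\Delta\rfloor)$. By (1.1) for $\mu$ and for $\varphi\mu$,
$$H^i(\mathcal I(\Delta)(k))=0\qquad\text{for } i>0,\ k\ge-1.\tag{1.6.1}$$

Take $\Delta=c(D+\delta A)$, with $\delta>0$ rational. Here $c$ is the largest number such that every $P$ with $\mu(P)\supset W$ has coefficient at most $k_P+1$ in $\Delta$. Let $\Theta$ be the sum of those among these $P$ for which equality holds. Some component of $D$ maps onto $W$, so $c$ is bounded independently of $\delta$. Hence, for small $\delta$, every component of $\Theta$ lies in $D$, and so maps onto $W$.

For small $\epsilon>0$ put $\mathcal I_1=\mathcal I(\Delta-\epsilon\Theta)$ and $\mathcal I_2=\mathcal I(\Delta)$. The divisor $K_{Y/X}-\lfloor\Delta\rfloor+\Theta$, which defines $\mathcal I_1$, is effective over the generic point of $W$ and has coefficient zero along $\Theta$. So $\mathcal I_1$ is trivial at that point, and $\mathcal I_2=\mathcal I_1\cap\mathcal I_W$. Thus $\mathcal G=\mathcal I_1/\mathcal I_2$ is a nonzero ideal of $\mathcal O_W$.

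By (1.6.1), the quadratic polynomial $p(k)=\chi(\mathcal G(k))$ equals $h^0(\mathcal G(k))$ for $k\ge-1$. Since $W$ is integral and $L$ is ample, $p(-1)=0$. Therefore
$$p(1)=2p(0)-p(-1)+L^2\cdot W>0 .$$
By (1.6.1) again, a nonzero section of $\mathcal G(1)$ lifts to $\mathcal I_1(1)\subset L$.

*Step 2.* Let $C$ be a slice. The base points of $L$ on $F$ lie in $C$, so by (1.5) it is enough to show that $\mathcal O_C(1)$ is spanned. As $H^1(\mathcal O_C)=0$, the exponential sequence shows that a line bundle on $C$ is determined by its degrees on the reduced components (cf. [Ar]). Since $C$ has no embedded points, any non-negative degrees are realized by an effective Cartier divisor supported at general points. So $|\mathcal O_C(1)|$ has a member avoiding any given point. ∎

## 2. Vector bundles on planes and quadrics.

The bundles in the first lemma occur in the classification of [S-W]. We derive what we need directly.

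**Lemma (2.1).** *Let $\mathcal E$ be a spanned rank 2 bundle on $\mathbf P^2$ with $c_1=2$. Put $V=H^0(\mathcal E)$, and let $\rho:\mathbf P(\mathcal E)\to\mathbf P(V)$ be the evaluation map.*

*(a) If $c_2=1$, then $\mathcal E\simeq\mathcal O(1)^{\oplus2}$.*

*(b) If $c_2=2$, then $\mathcal E\simeq(T(-1)\oplus\mathcal O(1))/\mathcal O$ and $\dim V=5$. The image of $\rho$ is a smooth quadric $\mathbf Q^3$.*

*(c) If $c_2=3$, then $\mathcal E\simeq\mathcal O^{\oplus4}/\mathcal O(-1)^{\oplus2}$ and $\dim V=4$. The fibers of $\rho$ are lines over a twisted cubic, and points elsewhere.*

**Proof.** A general section vanishes on a reduced set $\Gamma$ of $c_2$ points, and gives
$$0\to\mathcal O\to\mathcal E\to\mathcal I_\Gamma(2)\to0 .$$
If $c_2=3$ the points are not collinear, because $\mathcal I_\Gamma(2)$ is spanned. So in the three cases $\mathcal I_\Gamma(2)$ is resolved by
$$\mathcal O\to\mathcal O(1)^{\oplus2},\qquad\mathcal O(-1)\to\mathcal O\oplus\mathcal O(1),\qquad\mathcal O(-1)^{\oplus2}\to\mathcal O^{\oplus3}.$$
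Line bundles on $\mathbf P^2$ have no $H^1$, so the generators lift to $\mathcal E$. Hence $\mathcal E$ is the cokernel of an inclusion of bundles
$$\mathcal O\to\mathcal O\oplus\mathcal O(1)^{\oplus2},\qquad\mathcal O(-1)\to\mathcal O^{\oplus2}\oplus\mathcal O(1),\qquad\mathcal O(-1)^{\oplus2}\to\mathcal O^{\oplus4}.$$

(a) Two linear forms have a common zero, so the component $\mathcal O\to\mathcal O$ is nonzero and can be cancelled.

(b) The map consists of two linear forms and a quadratic form with no common zero. After a change of coordinates and an automorphism of the target, it is $(t_0,t_1,t_2^2)$. So $\mathcal E$ is unique up to projective transformations. It is the bundle in the statement, which is spanned and has the same Chern classes. Now $\mathbf P(\mathcal E)$ is the divisor $t_0u+t_1v+t_2^2w=0$ in $\mathbf P(\mathcal O^{\oplus2}\oplus\mathcal O(1))$, and $V$ has the basis $u,v,w_0,w_1,w_2$, where $w_i=t_iw$. The image of $\rho$ is $uw_0+vw_1+w_2^2=0$.

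(c) Here $\mathbf P(\mathcal E)=\{M(x)t=0\}\subset\mathbf P^3\times\mathbf P^2$, for a $2\times3$ matrix $M$ with entries in $V$. Fiberwise injectivity says that $yMt\ne0$ in $V$ for all nonzero $y\in\mathbf C^2$ and $t\in\mathbf C^3$. So $M$ also defines an inclusion of bundles $\mathcal O(-1)^{\oplus3}\to V\otimes\mathcal O$ on the line $\mathbf P^1$ with coordinate $y$. Its cokernel is $\mathcal O(3)$, whence $V=H^0(\mathcal O_{\mathbf P^1}(3))$. Thus $yM(x)=0$ exactly when $x$ is the image of $y$ under the cubic embedding. So $M(x)$ has rank 1 on the twisted cubic and rank 2 elsewhere. ∎

**Lemma (2.2).** *Let $F\subset\mathbf P^3$ be a quadric, possibly non-reduced. Let $\mathcal E$ be a spanned rank 2 bundle on $F$ with $\det\mathcal E=\mathcal O_F(1)$ and $c_2=1$. Then $F$ is reduced, and it embeds as a linear section of $\mathbf Q^4$ so that $\mathcal E=\mathcal S(1)|_F$. This bundle has the form given in the second table of the Theorem.*

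**Proof.** Four general sections span a spanned rank 2 bundle on a surface. They give $g:F\to\mathbf Q^4\subset\mathbf P^5$ with $\mathcal E=g^*\mathcal S(1)$ and $g^*\mathcal O(1)=\mathcal O_F(1)$. So $g$ is induced by a linear map $\mathbf P^3\dashrightarrow\mathbf P^5$ whose center misses $F$. If the center were a point, $g$ would factor through a map of degree 2 onto a plane in $\mathbf Q^4$, and $c_2$ would be even. So the linear map is an embedding, and $F\subset\mathbf Q^4\cap\mathbf P^3$.

This $\mathbf P^3$ is cut out by a pencil of skew forms on $\mathbf C^4$. For a nondegenerate quadratic form, a subspace and its orthogonal have the same radical. So the equation of $\mathbf Q^4$ has rank $2+r$ on $\mathbf P^3$, where $r$ is the rank of the Pfaffian on the pencil. Hence $\mathbf Q^4\cap\mathbf P^3$ is a reduced quadric, and it equals $F$.

If $r=2$, the pencil is spanned by $x_1\wedge x_2$ and $x_3\wedge x_4$ in suitable coordinates. Then $F$ is the family of lines meeting two skew lines, and $\mathcal E=\mathcal O(1,0)\oplus\mathcal O(0,1)$.

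If $r=1$, then $F$ is a cone, and a nondegenerate member of the pencil defines a smooth $\mathbf Q^3\supset F$. A nonzero section of $\mathcal S(1)$ vanishes on a plane of $\mathbf Q^4$, which meets $\mathbf Q^3$ in a line. Its Koszul complex is the sequence in the table.

If $r=0$, then $F$ consists of two planes of $\mathbf Q^4$ meeting in a line, so they belong to opposite families. One parametrizes the lines in a plane, and there $\mathcal S(1)=T(-1)$. The other parametrizes the lines through a point, and there $\mathcal S(1)=\mathcal O\oplus\mathcal O(1)$. ∎

**Remark (2.2.1).** For $r=2$ this description shows that the fibers of the evaluation map $\mathbf P(\mathcal E)\to\mathbf P^3$ are lines over the two skew lines, and points elsewhere.

## 3. Good contractions: two examples.

This section accounts for the entries "5 cubics" and "6 quartics", and is not used later. It is an affine version of [A-W2, (3.2)].

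**Example (3.1).** Let $\alpha=\alpha_0+\alpha_1(x)$ and $\beta=\beta_0+\beta_1(x)$ be skew forms on $\mathbf C^4$, where $\alpha_1,\beta_1$ depend linearly on $x\in\mathbf C^4$. Put
$$X=\{(x,\lambda)\in\mathbf C^4\times\mathbf Q^4:\ x\in\lambda,\ \ \alpha|_\lambda=\beta|_\lambda=0\},$$
and let $\varphi$ be the first projection. Take $\alpha_0=x_1\wedge x_2$, a general $\alpha_1$, and either

(i) $\beta_0=x_1\wedge x_3+x_2\wedge x_4$ and $\beta_1=0$, or

(ii) $\beta_0=x_1\wedge x_3$ and a general $\beta_1$.

By the proof of (2.2), the fiber $F$ over $0$ is a cone in case (i) and a pair of planes in case (ii).

The scheme $X$ is cut out by two equations in the total space of $\mathcal S$. Their differentials are independent at smooth points of $F$. At a singular point $\lambda$, exactly one member $a\alpha_0+b\beta_0$ of the pencil has zero differential, and $a\neq0$ in case (i). Independence fails there only if the linear function $x\mapsto(a\alpha_1+b\beta_1)(x)|_\lambda$ vanishes on $\lambda$. These are two conditions, and $\dim\operatorname{Sing}F\le1$. So $X$ is a smooth 4-fold over a neighbourhood $Z$ of $0$, to which we restrict. By adjunction, $L=\mathcal O_{\mathbf Q^4}(1)|_X$.

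For $x\ne0$, the fiber is the linear subspace of a projective plane defined by the forms $\alpha(x,\cdot)$ and $\beta(x,\cdot)$ on $\mathbf C^4/\mathbf Cx$. These are independent for general $x$. They never vanish together: in (i) because $\beta$ is nondegenerate, and in (ii) because this would impose six conditions. So $\varphi$ is a good birational contraction and $F$ is isolated.

Let $\mathcal Q=\mathcal O^{\oplus4}/\mathcal S$. Then $X$ is the zero scheme of a regular section of $\mathcal Q\oplus\mathcal O(1)^{\oplus2}$ on $Z\times\mathbf Q^4$. The terms of its Koszul complex, twisted by $\mathcal O(1)$, are sums of $\mathcal O(k)$ and $\mathcal Q(k)$ with $k\ge-2$. These have no higher cohomology on $\mathbf Q^4$. So the Plücker coordinates generate $\varphi_*L$, which is $\mathcal I_S$ by (1.4.1).

Outside $S$, the Plücker coordinates of $\lambda$ are, up to a common unit, the $2\times2$ minors of the matrix with rows $\alpha(x,\cdot)$ and $\beta(x,\cdot)$. The unit extends across $S$, which has codimension 2. So these six minors generate $\mathcal I_S$. In case (ii) they are inhomogeneous quartics. In case (i) they are cubics, and $\beta|_\lambda=0$ is a linear relation among them, so five suffice.

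## 4. Scheme theoretic fiber.

(4.0) From now on $F$ is isolated, in the notation of (1.0). By (1.6), three general sections of $L$ define a finite morphism $\pi:F\to\mathbf P^2$. Let $d=L^2\cdot F$ be its degree.

**Proposition (4.1).** *The scheme $F$ is Cohen–Macaulay of pure dimension 2, and*
$$\pi_*\mathcal O_F\simeq\mathcal O\oplus\mathcal O(-1)^{\oplus(d-1)}.$$
*In particular $H^0(\mathcal O_F)=\mathbf C$, and $\mathcal O_F(-1)$ has no cohomology.*

**Proof.** Let $\tau\subset\mathcal O_F$ be the largest subsheaf of finite length, and let $x\in F$ be a closed point. A general line through $\pi(x)$ gives a slice $C\ni x$ whose equation $s$ is a nonzerodivisor on $\mathcal O_F/\tau$. Then $\tau/s\tau$ injects into $\mathcal O_C$, so it is zero by (1.5). Nakayama's lemma gives $\tau_x=0$. Therefore $\operatorname{depth}\mathcal O_{F,x}=1+\operatorname{depth}\mathcal O_{C,x}=2$, again by (1.5). This is the first claim.

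It follows that $\pi$ is flat. The trace splits $\pi_*\mathcal O_F$ as $\mathcal O\oplus\mathcal M$, where $\mathcal M$ is a bundle of rank $d-1$. By (1.5), $\mathcal M$ has no sections on any line, so $H^0(\mathcal M)=H^0(\mathcal M(-1))=0$. With (1.2.c), this shows that $\mathcal M$ and $\mathcal M(-1)$ have no cohomology.

We finish as for Ulrich sheaves (cf. [E-S, 2.1]). The two zeros of the Hilbert polynomial give $\chi(\mathcal M(k))=(d-1)k(k+1)/2$. The bundle $\mathcal M(1)$ is 0-regular, so it is spanned, with $h^0=\chi=d-1$. This is its rank, so it is trivial. ∎

**Corollary (4.1.1).** *If $\operatorname{Hom}(\omega_F(2),\mathcal O_F)\ne0$, then $F$ is a plane or a quadric, and $L|_F$ is its hyperplane bundle. The dimension of this space is then 3 or 1, respectively.*

**Proof.** If $d=1$, then $F=\mathbf P^2$ and $\omega_F(2)=\mathcal O(-1)$. Let $d\ge2$. By duality for $\pi$,
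$$\pi_*\omega_F(2)=\mathcal Hom(\pi_*\mathcal O_F,\mathcal O(-1))=\mathcal O(-1)\oplus\mathcal O^{\oplus(d-1)}.$$
We claim that $\omega_F(2)$ is spanned. Let $A$ be the algebra of a fiber of $\pi$. The global sections of $\omega_F(2)$ give the hyperplane $1^\perp\subset A^*$. The $A$-submodule which they generate has as its orthogonal an ideal of $A$ contained in $\mathbf C\cdot1$. This ideal is zero because $\dim A\ge2$, which proves the claim.

A nonzero map $\omega_F(2)\to\mathcal O_F$ therefore sends some global section to a nonzero constant, and so it is onto. Both sheaves push forward to bundles of rank $d$, so it is an isomorphism. Comparing $h^0$ gives $d=2$. Thus $F=\operatorname{Spec}(\mathcal O\oplus\mathcal O(-1))$ is a quadric $t_3^2=q(t_0,t_1,t_2)$, where $q$ may be zero. ∎

(4.2) **The self-intersection of the fiber.** Embed $X$ as an open subset of a smooth projective 4-fold $\bar X$, and let $F^2$ be the self-intersection number of the cycle $[F]$. The Chern characters of $\mathcal O_F$, of its derived dual and of $\mathcal O_F(-1)$ all have the form $[F]+(\text{terms of codimension}\ge3)$. So the Riemann–Roch theorem on $\bar X$ gives
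$$F^2=\sum_i(-1)^i\dim\operatorname{Ext}^i_X(\mathcal O_F,\mathcal O_F),\tag{4.2.1}$$
$$F^2=\sum_i(-1)^i\chi\big(\mathcal Tor_i^X(\mathcal O_F,\mathcal O_F)(-1)\big).\tag{4.2.2}$$

**Lemma (4.3).** $F^2\ge1$.

**Proof.** First, $[F]$ is an isolated point of the Hilbert scheme of $\bar X$. Indeed, a nearby subscheme $F'$ lies in $X$ and has $h^0(\mathcal O_{F'})=1$, by semicontinuity. Since $Z$ is affine, $F'$ lies in a scheme theoretic fiber of $\varphi$. This fiber is $F$, because $\dim F'=2$. The Hilbert polynomials agree, so $F'=F$.

The dimension of the Hilbert scheme at $[F]$ is at least $\dim\operatorname{Hom}(\mathcal J,\mathcal O_F)-\dim\operatorname{Ext}^1(\mathcal J,\mathcal O_F)$. This bound holds for an arbitrary closed subscheme of a projective scheme [H-L, 2.2.8]. By (4.1), the ideal sequence of $F$ gives $\operatorname{Ext}^i(\mathcal J,\mathcal O_F)=\operatorname{Ext}^{i+1}(\mathcal O_F,\mathcal O_F)$ for $i\ge0$. Hence
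$$\dim\operatorname{Ext}^1(\mathcal O_F,\mathcal O_F)\le\dim\operatorname{Ext}^2(\mathcal O_F,\mathcal O_F).$$
By Serre duality on $\bar X$, and because $\mathcal O_F(-1)$ has no cohomology,
$$\operatorname{Ext}^3(\mathcal O_F,\mathcal O_F)^*=\operatorname{Ext}^1(\mathcal O_F,\mathcal O_F(-1))=\operatorname{Hom}(\mathcal J,\mathcal O_F(-1)).$$
The last group is zero, since $\mathcal J$ is spanned and $H^0(\mathcal O_F(-1))=0$. As $\operatorname{Hom}(\mathcal O_F,\mathcal O_F)=\mathbf C$, the lemma follows from (4.2.1). ∎

**Lemma (4.4).** $F^2\le\dim\operatorname{Hom}(\omega_F(2),\mathcal O_F)$.

**Proof.** Since $F$ is Cohen–Macaulay of codimension 2, there is a locally free resolution $0\to\mathcal P_2\to\mathcal P_1\to\mathcal O_X\to\mathcal O_F\to0$. The cokernel of $\mathcal P_1^*\to\mathcal P_2^*$ is $\mathcal Ext^2(\mathcal O_F,\mathcal O_X)=\omega_F(1)$. So the sheaves $\mathcal Tor_i^X(\mathcal O_F,\mathcal O_F)$ vanish for $i>2$, and for $i=0,1,2$ they are $\mathcal O_F$, $N^*$ and
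$$\mathcal T=\ker(\mathcal P_2|_F\to\mathcal P_1|_F)=\mathcal Hom(\omega_F(1),\mathcal O_F).$$
Thus (4.2.2) reads $F^2=\chi(\mathcal T(-1))-\chi(N^*(-1))$.

We also have $\mathcal T=\mathcal Tor_1^X(\mathcal J,\mathcal O_F)$, so there are exact sequences
$$0\to\mathcal J^2\to\mathcal J\to N^*\to0,\qquad0\to\mathcal T\to\mathcal J\otimes\mathcal J\to\mathcal J^2\to0 .$$
Twist both by $\mathcal O_X(-1)$. By (4.1) and (1.2.a), $H^1(\mathcal J(-1))=0$. By (1.2.b), $H^2(\mathcal J^2(-1))=H^2((\mathcal J\otimes\mathcal J)(-1))=0$. We obtain $H^1(N^*(-1))=0$, and surjections
$$H^0(N^*(-1))\twoheadrightarrow H^1(\mathcal J^2(-1))\twoheadrightarrow H^2(\mathcal T(-1)).$$
Hence $\chi(N^*(-1))\ge h^2(\mathcal T(-1))$, and so $F^2\le h^0(\mathcal T(-1))$. ∎

**Theorem (4.5).** *The fiber $F$ is reduced, and one of the following holds, where $e$ is the multiplicity of $Z$ at $z$.*

| case | $F$ | $N^*$ | $F^2$ | $e$ |
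|---|---|---|---|---|
| (a) | $\mathbf P^2$ | $\mathcal O(1)^{\oplus2}$ | 1 | 3 |
| (b) | $\mathbf P^2$ | $(T(-1)\oplus\mathcal O(1))/\mathcal O$ | 2 | 2 |
| (c) | $\mathbf P^2$ | $\mathcal O^{\oplus4}/\mathcal O(-1)^{\oplus2}$ | 3 | 1 |
| (d) | quadric | $\mathcal S(1)$, as in (2.2) | 1 | 1 |

**Proof.** By (4.3), (4.4) and (4.1.1), either $F$ is a plane with $1\le F^2\le3$, or $F$ is a quadric with $F^2=1$. In both cases $F$ is a locally complete intersection, so $N^*$ is a spanned bundle of rank 2. By adjunction $\det N^*=\omega_F^{-1}(-1)$, which is $\mathcal O(2)$ on the plane and $\mathcal O(1)$ on the quadric. By the self-intersection formula, $c_2(N^*)=F^2$. Now apply (2.1) and (2.2). Finally, $e=c_1^2-c_2$ by (1.3.2). ∎

## 5. Geometry of the contraction.

(5.0) We refer to the cases of (4.5). By (1.3.1), $Z$ is smooth at $z$ in cases (c) and (d), and is a hypersurface in case (b). So in these three cases (1.4.1) gives the assertions of (II) which precede the tables. It remains to treat case (a) and to identify the singularities.

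**Proposition (5.1).** *In case (d) the surface $S$ is not normal at $z$.*

**Proof.** By (1.2.a) and (1.4.1), $R\varphi_*L=\mathcal I_S$. As $Z$ is smooth and $L^{-1}\otimes\omega_X=\mathcal O_X(-2)$, duality for $\varphi$ gives
$$\operatorname{Ext}^3_R(\mathcal O_{S,z},R)=\operatorname{Ext}^2_R(\mathcal I_{S,z},R)\simeq H^2(\mathcal O_X(-2)).$$
The last group maps onto $H^2(\mathcal O_F(-2))=H^2(\omega_F)\ne0$. So $\mathcal O_{S,z}$ has projective dimension at least 3 over $R$, hence depth at most 1. A normal surface has depth 2. ∎

(5.2) For the remaining assertions $F$ is smooth. Let $\sigma:\hat X\to X$ be the blow-up of $F$, with exceptional divisor $\hat F=\mathbf P(N^*)$. Let $\hat Z$ be the blow-up of $Z$ at $z$. Its exceptional divisor $G\subset\mathbf P(\mathfrak m/\mathfrak m^2)$ is the projectivized tangent cone. Since $\mathfrak m\mathcal O_{\hat X}=\mathcal O(-\hat F)$, there is a morphism $\psi:\hat X\to\hat Z$ with $\psi^*G=\hat F$, and $-\hat F$ is nef over $Z$.

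For $k\ge-1$, the divisor $(k\sigma^*L-2\hat F)-K_{\hat X}=(k+1)\sigma^*L-3\hat F$ is nef over $Z$. So $k\sigma^*L-2\hat F$ has no $H^1$ by (1.1). As in [A-W2, (5.3)], it follows that
$$H^0(\mathcal J(k))\to H^0(N^*(k))\ \text{ is onto for } k\ge-1.\tag{5.2.1}$$
In particular $\mathfrak m/\mathfrak m^2\to H^0(N^*)$ is onto. In every case $h^0(N^*)=e+3$, so this map is bijective by (1.3.1). Thus $\psi|_{\hat F}$ is the evaluation map of $N^*$.

**Proposition (5.3).** *In case (a) we have $E=F$, and the flip of $\varphi$ exists.*

**Proof.** Here $\psi$ restricts to the Segre embedding of $\hat F=\mathbf P^2\times\mathbf P^1$. So $\psi$ is finite over a neighbourhood of $z$, and there $\varphi$ contracts no curve outside $F$. Every component of $E$ meets $F$, so $E=F$.

By (5.2.1), a basis of $H^0(N^*(-1))=\mathbf C^2$ lifts to two sections of $\sigma^*K_X-\hat F$ with no common zero on $\hat F$. After shrinking $Z$, they define a morphism $\hat X\to Z\times\mathbf P^1$. Let $X^+$ be the normalization of its image. Then $X^+\to Z$ is an isomorphism outside $z$, and its fiber over $z$ is a curve. Outside this curve $K_{X^+}$ is the pull-back of $\mathcal O_{\mathbf P^1}(1)$, so the same holds everywhere. Thus $X^+\to Z$ is small and $K_{X^+}$ is ample over $Z$. This is the flip. ∎

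**Proposition (5.4).** *In case (b), $(Z,z)$ is the vertex of the cone over $\mathbf Q^3$, and $S$ is smooth.*

**Proof.** The germ $(Z,z)$ is a hypersurface of multiplicity 2, so $G$ has degree 2 in $\mathbf P^4$. It contains $\psi(\hat F)$, which is a smooth $\mathbf Q^3$ by (2.1.b). So the equation of $Z$ has nondegenerate quadratic part, and the Morse lemma gives the first claim.

The bundle $N^*(-1)$ has a nonzero section $w$. By (5.2.1) it lifts to a section $\tilde w$ of $\mathcal J(-1)\subset\mathcal O_X(K_X)$. Since $K_X$ is negative on contracted curves, $\tilde w$ vanishes on $E$. Let $t_0,t_1,t_2\in H^0(L)$ define $\pi$. The three functions $t_i\tilde w$ vanish on $S$, and their classes $t_iw$ are independent in $\mathfrak m/\mathfrak m^2=H^0(N^*)$. So the surface $S$ has embedding dimension at most $5-3=2$ at $z$. ∎

**Proposition (5.5).** *In case (c), $(S,z)$ is the vertex of the cone over a twisted cubic. In case (d) with $F=\mathbf P^1\times\mathbf P^1$, the ideal of $S$ is $(x_1,x_2)\cap(x_3,x_4)=(x_1x_3,x_1x_4,x_2x_3,x_2x_4)$ in suitable analytic coordinates.*

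**Proof.** Here $\hat Z$ is smooth and $G=\mathbf P^3$. Since $\hat X$ embeds in $X\times_Z\hat Z$, the divisor $-K_{\hat X}=\sigma^*L-\psi^*G$ is $\psi$-ample. By (2.1.c) and (2.2.1), the non-trivial fibers of $\psi$ over $G$ are lines. They lie over a curve $B$, which is a twisted cubic or a pair of skew lines, respectively. By (1.4), $\psi$ is the blow-up of a smooth surface $\hat S$. As a set $\hat S\cap G=B$, and $\hat S$ is the strict transform of $S$.

This intersection is transversal. Indeed, write locally $\hat S=\{a=b=0\}$, $\hat X=\{at_0+bt_1=0\}$ and $G=\{g=0\}$. If $dg=t_0\,da+t_1\,db$ at a point $p\in B$, then $\psi^*g$ has zero differential at $(p,[t_0:t_1])$. This is impossible, because $\psi^*G=\hat F$ is smooth. Hence $N^*_{B/\hat S}=\mathcal O_{\mathbf P^3}(1)|_B$. So $B\subset\hat S$ is a $(-3)$-curve or a pair of disjoint $(-1)$-curves.

Contracting a smooth rational $(-n)$-curve on a smooth surface to a normal point gives, analytically, the vertex of the cone over the rational normal curve of degree $n$ [B-P-V, III.5]. The cotangent space at the vertex is the space of sections of the conormal bundle of the curve. So the normalization $S^\nu$ of $S$ has over $z$ either one vertex of a cubic cone or two smooth points. The direct sum of the cotangent spaces at these points is $H^0(\mathcal O_B(1))$. For both curves $B$, the restriction
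$$\mathfrak m/\mathfrak m^2=H^0(\mathcal O_{\mathbf P^3}(1))\longrightarrow H^0(\mathcal O_B(1))$$
is bijective.

In the first case $S^\nu\to Z$ is therefore a closed embedding near $z$, and $S=S^\nu$. In the second case $S$ has two smooth branches with complementary tangent planes. Their equations $x_1,x_2$ and $x_3,x_4$ are the required coordinates. ∎

Together with (4.5) and Example (3.1), this completes the proof of the Theorem.
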